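# Nonnegative linearization from the weight function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known general criteria for nonnegative linearization of orthogonal polynomials require the recurrence coefficients, which for most weights cannot be computed explicitly. We prove criteria stated directly in terms of the weight. They extend Gasper's theorem on Jacobi weights with α ≥ β and α+β+1 ≥ 0 to two infinite-dimensional classes of weights. In particular, every smooth positive weight on [−1,1] generates a polynomial hypergroup after multiplication by a high power of 1−x. We also show that nonnegative linearization forces no such regularity: there are polynomial hypergroups with singular continuous Plancherel measure whose Haar weights are all at most 1+ε.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ with compact infinite support. Let $p_n$ be its orthonormal polynomials, with positive leading coefficients. We say that $\mu$, or a weight proportional to its density, has *nonnegative linearization*, or *property (P)*, if
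$$\int p_l\,p_m\,p_n\,d\mu\ge0\qquad(l,m,n\ge0).$$
If (P) holds and $\max\operatorname{supp}\mu=1$, the polynomials $P_n=p_n/p_n(1)$ define a polynomial hypergroup [13]. Its Haar weights are $h(n)=p_n(1)^2$, and
$$|p_n(x)|\le p_n(1)\qquad(x\in\operatorname{supp}\mu).\tag{1}$$
The basic problem of the subject is to decide which measures have (P).

### Previous results

Gasper [5] proved (P) for the Jacobi weight $(1-x)^\alpha(1+x)^\beta$ when $\alpha\ge\beta$ and $\alpha+\beta+1\ge0$. He then found the exact parameter range, which is slightly larger. Other explicit families have been treated, including generalized Chebyshev polynomials [6] and some Askey–Wilson polynomials [17].

General sufficient conditions are due to Askey [1], Szwarc [16], Młotkowski and Szwarc [10] and, for finite systems, Polzer [12]. Szwarc [18] characterized (P) through an auxiliary boundary value problem. All of these start from the recurrence coefficients. We shall use the following one.

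**Theorem S** ([16, Part II, Theorem 1]; see also [8, §1.2]). *Let $P_0=1$, $P_1=t$ and $tP_n=(1-c_n)P_{n+1}+c_nP_{n-1}$. If $0<c_n\le c_{n+2}\le\frac12$ for all $n\ge1$, then (P) holds.*

Kahler and Szwarc [8] note that they know no convenient characterization of (P), in terms of the measure or otherwise. I know of no earlier general sufficient condition in terms of the weight.

They also asked how far the commonly observed bound $h(n)\ge2$ holds in general. They found examples with $h(1)<2$, and Kahler and Obermaier [7] found examples with $h(2)<2$. In these examples $h(n)\to\infty$.

### New results

Throughout, $\alpha,\beta>-1$ and
$$w(x)=(1-x)^\alpha(1+x)^\beta e^{-V(x)}\quad(-1<x<1),\qquad \delta=\min(\alpha-\beta,\ \alpha+\beta+1).$$

**Theorem 1.** *Let $\delta\ge0$ and*
$$V'(x)=\tau+\int_{[1,\infty)}\frac{d\rho(y)}{y-x},$$
*where $\tau\ge0$ and $\rho$ is a positive measure with $\int d\rho(y)/y<\infty$. Then $w$ has (P). In particular,*
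$$(1-x)^\alpha(1+x)^\beta e^{-\tau x}\prod_{i=1}^m(y_i-x)^{q_i}$$
*has (P) for all real $\tau\ge0$, $q_i\ge0$ and $y_i\ge1$.*

The next criterion has no sign or analyticity hypothesis. Here $T_k$ denotes the Chebyshev polynomial of the first kind.

**Theorem 2.** *Let $V=\sum_{k\ge0}v_kT_k$. If*
$$\delta\ge100\sum_{k\ge1}k^3|v_k|,$$
*then $w$ has (P). In particular, for every $V\in C^4[-1,1]$ and every $\beta>-1$, the weight $w$ has (P) for all sufficiently large $\alpha$.*

Multiplication by $e^{-\tau x}$ is the Toda flow. Along this flow, the endpoint exponents are eventually the only obstruction.

**Theorem 3.** *Let $V$ be real-analytic on $[-1,1]$. If $\delta>0$, then $e^{-\tau x}w(x)$ has (P) for all sufficiently large $\tau$. If $\alpha<\beta$, it has (P) for no real $\tau$.*

For $\beta\ge-\frac12$ this leaves undecided only the case $\alpha=\beta$.

Whenever Theorems 1–3 give (P) for a weight $w$, the proofs also give it for the even weight
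$$w^\sharp(t)=|t|\,w(2t^2-1).$$
This is the random walk setting of [7, 8]. For example, $e^{-\tau t^2}$ and $(1-t^2)^\alpha(1-k^2t^2)^q$ have (P) on $[-1,1]$ for $\tau,q\ge0$, $\alpha\ge-\frac12$ and $0<k<1$.

The last theorem shows that nothing of the bound $h(n)\ge2$ survives in general, not even $\liminf h(n)\ge2$.

**Theorem 4.** *For every $\varepsilon\in(0,1)$ there is an even probability measure $\mu$ with (P) and $\max\operatorname{supp}\mu=1$ such that*
$$h(n)\le1+\varepsilon\qquad\text{for all }n.$$
*Moreover $|p_n^2-1|\le\varepsilon$ on $\operatorname{supp}\mu$ for all $n$. The support is a Cantor set, and $\mu$ is purely singular continuous.*

These results do not characterize (P). In particular, they do not cover the small part of Gasper's range where $\alpha+\beta+1<0$.

### Method

We write $c_n=(1-\gamma_n)/2$, so that the switch $c_n\leftrightarrow1-c_n$ studied in [7] becomes $\gamma\mapsto-\gamma$. We characterize $\gamma$ as the unique solution of a system of "string equations". We then locate that solution in the region required by Theorem S, without computing it.

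Such equations are known from unitary matrix models [11, 14]. The idea of proving uniqueness by returning to the measure appears in Van Assche [19], following Latimer. The new point is a continued-fraction form of the equations, derived from Khrushchev's formula [9], which makes them order preserving in the setting of Theorem 1. The proof of Theorem 4 is independent of the others.

## 2. The string equations

### 2.1 Passing to the circle

Let $\nu$ be a probability measure on the circle $z=e^{i\theta}$, even in $\theta$ and with infinite support. Its orthonormal polynomials $\varphi_n$ have real coefficients. With $\varphi_n^*(z)=z^n\varphi_n(1/z)$, they satisfy
$$\sqrt{1-\gamma_n^2}\,\varphi_n=z\varphi_{n-1}+\gamma_n\varphi_{n-1}^*,\qquad \sqrt{1-\gamma_n^2}\,\varphi_n^*=\varphi_{n-1}^*+\gamma_nz\varphi_{n-1}.\tag{2}$$
We call $\gamma_1,\gamma_2,\ldots$ the *coefficients* of $\nu$. Up to sign and an index shift they are the Verblunsky coefficients. We always put $\gamma_0=1$.

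We use the following standard facts [15, Chapter 1].

- The map $\nu\mapsto(\gamma_n)_{n\ge1}$ is a bijection onto $(-1,1)^{\mathbb N}$.
- The first $m$ moments and $\gamma_1,\dots,\gamma_m$ determine each other.
- If $\gamma_j=0$ for $j>m$, then $d\nu=|\varphi_m^*|^{-2}d\theta/2\pi$.
- The polynomial $\varphi_n^*$ is orthogonal to $z,\dots,z^n$.

Put $a=\alpha+\frac12$ and $b=\beta+\frac12$, so that $\delta=a-|b|$. Let $\nu_w$ be the probability measure with density proportional to
$$W(\theta)=|\sin(\theta/2)|^{2a}\,|\cos(\theta/2)|^{2b}\,e^{-V(\cos\theta)}.$$
Its image under $x=\cos\theta$ is proportional to $w(x)\,dx$.

**Lemma 5.** *If the coefficients of $\nu_w$ satisfy*
$$\gamma_n\ge\gamma_{n+2}\ge0\qquad(n\ge1),\tag{3}$$
*then $w^\sharp$ and $w$ have (P).*

*Proof.* Following Delsarte and Genin [3], put $t=\cos(\theta/2)$ and
$$P_n(t)=z^{-n/2}\,\frac{\varphi_n(z)+\varphi_n^*(z)}{2\varphi_n(1)}.$$
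By (2), $P_0=1$, $P_1=t$ and
$$2tP_n=(1+\gamma_n)P_{n+1}+(1-\gamma_n)P_{n-1}.$$
For $n\ge1$ we have $\int P_nw^\sharp\,dt=0$. For odd $n$ this holds by parity. For even $n$ it holds because $\varphi_n$ and $\varphi_n^*$ are orthogonal to $z^{n/2}$.

Hence the $P_n$ are the orthogonal polynomials of $w^\sharp$, and Theorem S applies. The $P_{2n}$, as polynomials in $x=2t^2-1$, are the orthogonal polynomials of $w$. So $w$ has (P) too. ∎

### 2.2 A two-sided continued fraction

Write $u\oplus v=(u+v)/(1+uv)$. For $\gamma\in[-1,1]^{\mathbb Z}$ and $|z|<1$ define
$$L_n=\gamma_n\oplus zL_{n-1},\qquad R_n=\gamma_n\oplus zR_{n+1},\qquad M_n=R_n\oplus zL_{n-1}.\tag{4}$$
The first two are Schur continued fractions. They converge to analytic functions bounded by $1$, which for fixed $z$ depend continuously on $\gamma$ in the product topology.

Expand
$$M_n(z)=\gamma_n+\sum_{k\ge1}M_n^{(k)}z^k.$$
Then $M_n^{(k)}$ is a polynomial in $\gamma_{n-k},\dots,\gamma_{n+k}$, and it is the same polynomial for every $n$. For instance,
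$$M_n^{(1)}=(1-\gamma_n^2)(\gamma_{n-1}+\gamma_{n+1}).\tag{5}$$

If $\gamma_n=1$, then $L_n=R_n=M_n=1$. In particular, when $\gamma_0=1$, the functions $M_n$ with $n\ge0$ do not depend on the $\gamma_j$ with $j<0$. We may then choose those entries freely.

**Lemma 6.** *Let $\nu$ have coefficients $\gamma$. For $n\ge1$ put*
$$f_n(\theta)=\operatorname{Im}\big(z\varphi_{n-1}(z)\,\overline{\varphi_{n-1}^*(z)}\big),\qquad z=e^{i\theta}.$$
*Then $f_n$ is a sine polynomial of exact degree $n$, and*
$$\int f_n'\,d\nu=-n\gamma_n,\qquad 2\int f_n\sin k\theta\,d\nu=M_n^{(k)}\quad(k\ge1),\tag{6}$$
$$\int f_n\cot\frac\theta2\,d\nu=1-\gamma_n,\qquad-\int f_n\tan\frac\theta2\,d\nu=(-1)^n-\gamma_n.\tag{7}$$
*The integrands in (7) are extended by continuity.*

*Proof.* Since $f_n=\operatorname{Im}(z^{2-n}\varphi_{n-1}^2)$, it is a sine polynomial of exact degree $n$.

Put $A=z\varphi_{n-1}$ and $C=\varphi_{n-1}^*$. Both are orthogonal to the span of $z,\dots,z^{n-1}$. This span contains $zA'-nA$ and $zC'$, where the primes denote $z$-derivatives. By (2), $\langle A,C\rangle=-\gamma_n$. Therefore
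$$\int f_n'\,d\nu=\operatorname{Re}\big(\langle zA',C\rangle-\langle A,zC'\rangle\big)=-n\gamma_n.$$

In the other three identities the integrands are trigonometric polynomials, so both sides depend on finitely many $\gamma_j$. We may thus assume that $\gamma_j=0$ for $j>m$, with $m\ge n$. Then $d\nu=\Omega\,d\theta/2\pi$ with $\Omega=|\varphi_m^*|^{-2}$.

The function $R=R_n$ is now rational, with $|R|<1$ on the closed disc. By (2), the function $B=zL_{n-1}$ equals $A/C$, a finite Blaschke product. Hence $M_n$ is analytic on the closed disc.

By (2) and (4), on the circle the quantity
$$\frac{1-|R_j|^2}{|\varphi_{j-1}^*+z\varphi_{j-1}R_j|^2}$$
is unchanged when $j$ is replaced by $j+1$. For $j=m+1$ it equals $\Omega$. Taking $j=n$, which is Khrushchev's formula, we obtain
$$A\overline C\,\Omega=B\,\frac{1-|R|^2}{|1+BR|^2}=\frac{B}{1+BR}-\overline{\left(\frac{R}{1+BR}\right)}.$$
Imaginary parts give
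$$f_n\,\Omega=\operatorname{Im}M_n=\sum_{k\ge1}M_n^{(k)}\sin k\theta.$$
This proves the second identity in (6).

The mean values of $\sin k\theta\cot(\theta/2)$ and $-\sin k\theta\tan(\theta/2)$ are $1$ and $(-1)^k$. So the left sides of (7) equal $M_n(1)-\gamma_n$ and $M_n(-1)-\gamma_n$. Finally, $B(\pm1)=(\pm1)^n$ gives $M_n(\pm1)=(\pm1)^n$. ∎

### 2.3 The equations and their uniqueness

Suppose that $V=\sum v_kT_k$ with $\sum k|v_k|<\infty$. Put
$$N_n=n+a+b,\qquad s_n=a+(-1)^nb,\qquad E_n(\gamma)=\frac12\sum_{k\ge1}kv_k\,M_n^{(k)}.$$
The series converges, because (6) and $\int|f_n|\,d\nu\le1$ give $|M_n^{(k)}|\le2$. Since $b>-\frac12$,
$$\delta\le s_n<N_n\qquad(n\ge1).\tag{8}$$

**Proposition 7.** *A sequence $(\gamma_n)_{n\ge1}$ in $(-1,1)$, with $\gamma_0=1$, is the coefficient sequence of $\nu_w$ if and only if*
$$N_n\gamma_n=s_n+E_n(\gamma)\qquad(n\ge1).\tag{9}$$

Equation (9) holds trivially for $n=0$ as well, since $E_0=0$.

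*Proof.* For odd, $2\pi$-periodic $f\in C^1$ put $\mathcal Df=f'+fW'/W$, where
$$\frac{W'}{W}=a\cot\frac\theta2-b\tan\frac\theta2+\sum_{k\ge1}kv_k\sin k\theta.$$
Since $f(0)=f(\pi)=0$, the function $\mathcal Df$ extends continuously to the circle. The map $\mathcal D$ is bounded from the $C^1$ norm to the uniform norm.

Let $\nu$ be the measure with coefficients $\gamma$. Lemma 6 gives
$$\int\mathcal Df_n\,d\nu=s_n+E_n(\gamma)-N_n\gamma_n.$$
The $f_n$ span the sine polynomials, which are dense in the odd $C^1$ functions. So (9) is equivalent to
$$\int\mathcal Df\,d\nu=0\quad\text{for all odd }f\in C^1.\tag{10}$$

The measure $\nu_w$ satisfies (10). Indeed, $W\mathcal Df=(fW)'$, and $fW$ tends to zero at $0$ and $\pi$ because $2a,2b>-1$.

Conversely, assume (10). Let $g$ be even and continuous with $\int_0^\pi gW=0$. For $0<\theta<\pi$ put
$$f(\theta)=\frac1{W(\theta)}\int_0^\theta gW=-\frac1{W(\theta)}\int_\theta^\pi gW.$$
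As $\theta\downarrow0$ we have $f(\theta)/\theta\to g(0)/(2a+1)$, and $f'=g-fW'/W$ has the same limit. The endpoint $\pi$ is treated in the same way.

Thus $f$ extends to an odd periodic $C^1$ function with $\mathcal Df=g$, and so $\int g\,d\nu=0$. Since $\nu$ and $\nu_w$ are even probability measures, it follows that $\nu=\nu_w$. ∎

## 3. Proof of Theorem 1

First let $V=-\sum_{i=1}^mq_i\log(y_i-x)$, with $q_i\ge0$ and $y_i>1$. Write $y_i=(r_i+r_i^{-1})/2$ with $0<r_i<1$. Since
$$y_i-\cos\theta=\frac{|1-r_ie^{i\theta}|^2}{2r_i},$$
we have $\frac12kv_k=\sum_iq_ir_i^k$. Hence $E_n=\sum_iq_i\big(M_n(r_i)-\gamma_n\big)$, and (9) becomes
$$\gamma_n=(\mathcal T\gamma)_n:=\frac{s_n+\sum_iq_iM_n(r_i)}{N_n+\sum_iq_i}\qquad(n\ge1).\tag{11}$$

Consider sequences $\gamma\in[0,1]^{\mathbb Z}$ with $\gamma_j=1$ for $j\le0$, and let $\mathcal T$ leave those entries fixed. The operation $\oplus$ maps $[0,1]^2$ to $[0,1]$ and is nondecreasing in each argument. So for $0<r<1$, the number $M_n(r)$ lies in $[0,1]$ and is nondecreasing in $\gamma$. This has two consequences.

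1. The map $\mathcal T$ preserves the coordinatewise order. By (8) and $\delta\ge0$, it satisfies $0\le(\mathcal T\gamma)_n<1$ for $n\ge1$.
2. If $\gamma_{j+2}\le\gamma_j$ for all $j\in\mathbb Z$, then $\mathcal T\gamma$ has the same property. Indeed, $M_{n+2}$ is $M_n$ evaluated at the smaller sequence $(\gamma_{j+2})_j$. So replacing $n$ by $n+2$ in (11) does not increase the nonnegative numerator, and it increases the denominator.

Start from $\gamma_n=0$ for $n\ge1$ and iterate $\mathcal T$. The iterates increase, and by continuity their limit is a fixed point. It lies in $[0,1)$ for $n\ge1$ and satisfies (3). By Proposition 7 it is the coefficient sequence of $\nu_w$, and Lemma 5 gives (P).

In the general case, normalize $V(-1)=0$. Then
$$V(x)=\int_{[1,\infty]}y\log\frac{y+1}{y-x}\,d\omega(y),\qquad d\omega=\frac{d\rho}{y}+\tau\,(\text{unit mass at }\infty),$$
where the integrand is $1+x$ at $y=\infty$. For fixed $x\in(-1,1)$ the integrand is nonnegative and continuous on $[1,\infty]$.

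Approximate the finite measure $\omega$ weakly by positive measures with finite support in $(1,\infty)$. This gives potentials $V_j\ge0$ of the type already treated, up to additive constants, with $V_j\to V$ pointwise. By dominated convergence all moments converge. Each integral $\int p_lp_mp_n\,d\mu$ is a continuous function of finitely many moments, so (P) passes to the limit. ∎

## 4. Proof of Theorem 2

**Lemma 8.** *For $\gamma,\gamma'\in[-1,1]^{\mathbb Z}$ and $k\ge1$,*
$$|M_n^{(k)}(\gamma)|\le2,\qquad|M_n^{(k)}(\gamma)-M_n^{(k)}(\gamma')|\le36k^2\max_{|j-n|\le k}|\gamma_j-\gamma_j'|.$$

*Proof.* We may take $n=k+1$, so that only $\gamma_1,\dots,\gamma_{2k+1}$ occur. The first bound holds on the open cube by (6), and on the closed cube by continuity.

Consider power series in $z$ whose coefficient of $z^i$, for each $i$, is a polynomial in $\gamma$ of degree at most $2i+1$. If $u$ and $v$ are such series, so is
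$$u\oplus zv=(u+zv)\sum_{m\ge0}(-zuv)^m.$$
By (4), the polynomial $F=M_n^{(k)}$ therefore has degree $d\le2k+1\le3k$.

Let $x,y$ lie in the cube. Markov's inequality states that $\|p'\|\le2d^2\|p\|$ in the uniform norm on $[0,1]$ when $\deg p\le d$. Applied on the segments from $x$ to $\pm y$, it gives $|\nabla F(x)\cdot(\pm y-x)|\le4d^2$. Subtracting, we get $|\nabla F(x)\cdot y|\le4d^2\le36k^2$. This implies the second bound. ∎

Now let $S=\sum k^3|v_k|\le\delta/100$, and let $\gamma$ be the coefficient sequence of $\nu_w$. Since $|E_n|\le S$, equation (9) gives
$$0.99\,\delta\le N_n\gamma_n\le a+|b|+S\qquad(n\ge1).\tag{12}$$
Extend $\gamma$ by $\gamma_j=\gamma_{j+2}$ for $j<0$, and put
$$d_j=\gamma_j-\gamma_{j+2},\qquad D=\max\Big(1,\ \sup_{j\ge0}N_{j+2}|d_j|\Big).$$
Then $d_j=0$ for $j<0$, and $D<\infty$ by (12). Subtracting two of the equations (9) gives
$$N_{n+2}\,d_n=2\gamma_n+E_n-E_{n+2}\qquad(n\ge0).\tag{13}$$

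We claim that
$$|M_n^{(k)}-M_{n+2}^{(k)}|\le\frac{72k^2D}{N_{n+2}}.$$
If $k\le N_{n+2}/2$, this follows from Lemma 8, because $N_{j+2}\ge N_{n+2}/2$ for $|j-n|\le k$. Otherwise the left side is at most $4<8k/N_{n+2}$. Summing over $k$, we obtain
$$|E_n-E_{n+2}|\le\frac{36SD}{N_{n+2}}\le\frac{0.36\,\delta D}{N_{n+2}}.\tag{14}$$

Since $N_{n+2}>\delta$, (13) and (14) imply $D\le2+0.36D$. Thus $D\le3.125$. Using (12)–(14) once more,
$$N_{n+2}\,d_n\ge\frac{1.98\,\delta}{N_n}-\frac{1.125\,\delta}{N_{n+2}}\ge0\qquad(n\ge1).$$
Together with (12) this gives (3), and Lemma 5 applies.

If $V\in C^4[-1,1]$, then $\sum k^8v_k^2<\infty$, so $S<\infty$ by Cauchy–Schwarz. This proves the last assertion. ∎

## 5. Proof of Theorem 3

**Necessity.** For a weight $w$,
$$\sum_{k\le n}p_k(x)^2=\max_{\deg p\le n}\frac{p(x)^2\int w}{\int p^2w}.$$
Multiplying $w$ by a positive continuous function on $[-1,1]$ therefore changes this sum only by bounded factors. By comparison with the Jacobi weight, the sum has order $n^{2\alpha+2}$ at $x=1$ and $n^{2\beta+2}$ at $x=-1$. So (1) forces $\alpha\ge\beta$.

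**Sufficiency.** Let $\delta>0$, and let $E_n$ be formed from $V$. Put $u_n=\gamma_{n-1}+\gamma_{n+1}$. By (5), the string equations of $e^{-\tau x}w$ are $X_n=0$, where
$$X_n(\gamma)=s_n-N_n\gamma_n+\frac\tau2(1-\gamma_n^2)u_n+E_n(\gamma).$$
Note that $X_0=0$ whenever $\gamma_0=1$. We shall find a region, contained in (3), on whose boundary the field $X$ points inward.

*Constants.* Choose $Q>1$ with $Q\delta>a+|b|$. Since the $v_k$ decay exponentially, there is $\varrho\in(0,1)$ with
$$C:=18Q\sum_{k\ge1}k^3|v_k|\varrho^{-k}<\infty.$$
Choose $\kappa\in[\varrho,1)$ with $C(1-\kappa)\le1$. None of these constants depends on $\tau$.

*The region.* For $I\ge2$, consider sequences with $\gamma_0=1$ and with $\gamma_j=\gamma_{j+2}$ for $j<0$ and for $j\ge I-1$. Let $\mathcal K_I$ consist of those that satisfy, for all $j\in\mathbb Z$:

- (i) $\gamma_1\le1$;
- (ii) $\gamma_{j+2}\le\gamma_j$;
- (iii) $\gamma_{j+e}\ge\lambda\gamma_j$ for $(e,\lambda)=(2,\kappa),\ (1,1/Q),\ (-1,1/Q)$.

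In the coordinates $\gamma_1,\dots,\gamma_I$ this is a nonempty compact convex polytope. It is cut out by those inequalities whose indices lie in $[0,I]$. All entries lie in $(0,1]$.

On $\mathcal K_I$ we have $\gamma_j\le Q\varrho^{-k}\gamma_n$ for $|j-n|\le k$, and $|\gamma_j-\gamma_{j+2}|\le(1-\kappa)\gamma_j$. Since $M_n^{(k)}$ vanishes at the zero sequence, Lemma 8 gives
$$|E_n|\le C\gamma_n,\qquad|E_n-E_{n+2}|\le C(1-\kappa)\gamma_n\le\gamma_n.$$

*The boundary.* If $\gamma_1=1$, then $X_1=s_1-N_1<0$.

If $\gamma_{n+2}=\gamma_n$, then $u_n\ge u_{n+2}$ gives $X_n-X_{n+2}\ge2\gamma_n-\gamma_n>0$.

Suppose that $\gamma_{n+e}=\lambda\gamma_n$ in (iii). We have $u_{n+e}\ge\lambda u_n$ and $u_n\ge2\gamma_n/Q$. Hence
$$X_{n+e}-\lambda X_n\ge(s_{n+e}-\lambda s_n)-(2+2C)\gamma_n+\frac{\tau\lambda(1-\lambda^2)}{Q}\,\gamma_n^3.$$
The first term is bounded below by a positive constant, by $\delta>0$ and the choice of $Q$. It dominates the negative term when $\gamma_n$ is below a fixed threshold. Above that threshold the last term dominates once $\tau$ is large. So the right side is positive for all $\tau\ge\tau_0$, where $\tau_0$ is independent of $n$, $I$ and $\gamma$.

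*A solution.* Fix $\tau\ge\tau_0$. We have shown that $X=(X_1,\dots,X_I)$ lies in the tangent cone of $\mathcal K_I$ at every point. By Brouwer's theorem, the map sending $\gamma$ to the point of $\mathcal K_I$ nearest to $\gamma+X(\gamma)$ has a fixed point. There $X$ also lies in the outward normal cone, so $X=0$.

Let $I\to\infty$ along a subsequence on which these zeros converge coordinatewise. By Lemma 8, each $X_n$ is continuous in the product topology. So the limit $\gamma$ satisfies (3) and $X_n(\gamma)=0$ for all $n\ge1$.

No $\gamma_n$ with $n\ge1$ equals $1$, since then $X_n=s_n-N_n<0$. Proposition 7 and Lemma 5 finish the proof. ∎

## 6. Proof of Theorem 4

The Jacobi matrices of the examples in [7] consist of weakly coupled $2\times2$ blocks. We use weak coupling at every dyadic scale, as in the Jacobi matrices of quadratic Julia sets [2]. The difficulty is to keep all linearization coefficients positive. The notation of this section is independent of the previous ones.

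### 6.1 Good blocks

A *block* of even length $N$ is a tuple $\lambda=(\lambda_1,\dots,\lambda_{N-1})$ of positive numbers. Put $\lambda_0=0$, extend $\lambda$ with period $N$, and define
$$\pi_{-1}=0,\qquad\pi_0=1,\qquad\pi_{j+1}=x\pi_j-\lambda_j\pi_{j-1}.$$
Then $\pi_{qN+j}=\pi_N^q\pi_j$.

Let $[f]_k$ be the coefficient of $\pi_k$ in a polynomial $f$. Put $\mathcal Lf=[f]_0$ and $\omega_j=\lambda_1\cdots\lambda_j$. The recurrence gives $\mathcal L(\pi_i\pi_j)=0$ for $i\ne j$, and $\mathcal L(\pi_j^2)=\omega_j$. Hence
$$[f]_l=\mathcal L(f\pi_l)/\omega_l\qquad(l<N).\tag{15}$$

Call $(i,j,k)$ *admissible* if $|i-j|\le k\le i+j$ and $i+j+k$ is even. Multiplication by $x$ changes indices by $\pm1$, so $[\pi_i\pi_j]_k=0$ for all other triples.

Call the block *good* if $[\pi_i\pi_j]_k>0$ for all admissible triples with $i,j<N$. By (15), it suffices to check this when $i\le j\le k$. For a good block, every product of polynomials $\pi_j$ has nonnegative coefficients in the basis $(\pi_k)$.

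**Lemma 9.** *Let $\lambda$ be a good block of length $N$. There is a smooth family of blocks $\tilde\lambda(t)$, with $\tilde\lambda(0)=\lambda$, such that for every fixed $K>0$ the block*
$$\big(\lambda,\ K^2t^2,\ \tilde\lambda(t)\big)$$
*of length $2N$ is good for all sufficiently small $t>0$.*

*Proof.* **The perturbation.** Let $\eta>0$ be a small constant, to be fixed below. Define a linear functional $\ell$ by
$$\ell(\pi_{2N-2})=1,\qquad\ell(\pi_k)=\eta\ \text{ for even }k<2N-2,\qquad\ell(\pi_k)=0\ \text{ otherwise}.$$
The functional $\tilde{\mathcal L}=\mathcal L+t\ell$ vanishes on odd polynomials. For small $t$, it satisfies $\tilde{\mathcal L}(p^2)>0$ for all real $p\ne0$ of degree less than $N$. So it has monic orthogonal polynomials $\tilde\pi_0,\dots,\tilde\pi_N$. Their recurrence coefficients define $\tilde\lambda(t)$.

Write $\tilde\pi_j=\pi_j-t\psi_j+O(t^2)$, where $\deg\psi_j<j$. Differentiating the orthogonality relations gives
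$$\mathcal L(\psi_jp)=\ell(\pi_jp)\qquad(\deg p<j).$$
With (15), this yields two facts.

- (a) The polynomial $\psi_N$ is a combination of $\pi_0,\pi_2,\dots,\pi_{N-2}$ with strictly positive coefficients.
- (b) As $\eta\to0$, we have $\psi_N\to\pi_{N-2}/\omega_{N-2}$, and $\psi_j\to0$ for $j<N$.

**Reduction to $K=0$.** Let $\Pi_n$ be the polynomials of the long block. Fix an admissible triple $m\le n\le k$ with $n<2N$, and let $G(t)$ be the coefficient of $\Pi_k$ in $\Pi_m\Pi_n$.

This coefficient is a polynomial in the entries of the block. Setting $K=0$ therefore changes it only by $O(t^2)$. There are finitely many triples, so it suffices to show, for $K=0$, that
$$G(0)>0,\qquad\text{or}\qquad G(0)=0\ \text{ and }\ G'(0)>0.$$
For $K=0$ and $0\le l<N$ we have
$$\Pi_l=\pi_l,\qquad\Pi_{N+l}=\pi_N\tilde\pi_l,\qquad\Pi_{2N+l}=\pi_N\tilde\pi_N\pi_l.$$
At $t=0$, $\Pi_n=\pi_n$ for every $n$. Below, $0\le i,j<N$.

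**Case 1: $n<N$.** Then $G(0)>0$ because $\lambda$ is good.

**Case 2: $m=i$ and $n=N+j$.** Write $k=N+l$, so that $l\ge j$. Then $G(0)=[\pi_i\pi_j]_l$, which is positive unless $j+l<i$.

Suppose that $j+l<i$. Then $G(t)$ is the coefficient of $\tilde\pi_l$ in the remainder of $\pi_i\tilde\pi_j$ modulo $\tilde\pi_N$. Since $i+j+l<2N$,
$$G(t)\,\tilde{\mathcal L}(\tilde\pi_l^2)=\tilde{\mathcal L}(\pi_i\tilde\pi_j\tilde\pi_l)=t\,\ell(\pi_i\pi_j\pi_l)+O(t^2).$$
Here we used $\mathcal L(\pi_i\tilde\pi_j\tilde\pi_l)=0$, which holds because $j+l<i$.

The polynomial $\pi_i\pi_j\pi_l$ is even and nonzero. It has degree at most $2N-2$ and nonnegative coefficients in the basis $(\pi_k)$. So $G'(0)>0$.

**Case 3: $m=N+i$ and $n=N+j$, with $i\le j$.** Divide with remainder:
$$\pi_N\tilde\pi_i\tilde\pi_j=A+\tilde\pi_NB,\qquad\psi_N\pi_i\pi_j=A_1+\pi_NB_1,$$
where $\deg A,\deg A_1<N$. Then $\Pi_m\Pi_n=\pi_NA+\Pi_{2N}B$. Since $\pi_N=\tilde\pi_N+t\psi_N+O(t^2)$,
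$$A=tA_1+O(t^2),\qquad B=\tilde\pi_i\tilde\pi_j+tB_1+O(t^2).$$

Suppose first that $k=N+l$ with $l<N$. Then $G(0)=0$ and $G'(0)=[\psi_N\pi_i\pi_j]_l$. The product $\pi_i\pi_j$ contains $\pi_{j-i}$ with a positive coefficient. The number $e=|l-(j-i)|$ is even and less than $N$, and $(e,j-i,l)$ is admissible. By (a), $G'(0)>0$.

Suppose next that $k=2N+l$ with $l\ge0$. Then $G(0)=[\pi_i\pi_j]_l$, which is positive unless $l\le j-i-2$. In that remaining case $G(t)=[B]_l$, so $G(0)=0$ and
$$G'(0)=[\psi_N\pi_i\pi_j]_{N+l}-[\psi_i\pi_j+\pi_i\psi_j]_l.$$
By (b), as $\eta\to0$ this tends to
$$[\pi_{N-2}\pi_i\pi_j]_{N+l}/\omega_{N-2}.$$
The limit is positive, because $\pi_i\pi_j$ contains $\pi_{j-i}$ and $(N-2,\ j-i,\ N+l)$ is admissible. Fix $\eta$ so small that these finitely many derivatives are all positive. This choice does not depend on $K$. ∎

### 6.2 Controlling the Haar weights

For a block of length $N$, let $J$ be the symmetric tridiagonal $N\times N$ matrix with zero diagonal and off-diagonal entries $\sqrt{\lambda_j}$. Its largest eigenvalue $x_*$ is simple, with positive eigenvector
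$$\xi_j=\pi_j(x_*)/\sqrt{\omega_j}\qquad(0\le j<N),\qquad\xi_0=1.$$
We construct good blocks of lengths $2,4,8,\dots$, each extending the previous one, such that
$$x_*<2,\qquad\max_j\xi_j^2<1+\varepsilon.\tag{16}$$

Start with $\lambda=(1)$. It is good, since $\pi_1^2=\pi_2+\pi_0$. Here $x_*=1$ and $\xi=(1,1)$.

Given a good block satisfying (16), apply Lemma 9. At $t=0$ the matrix of the long block is $J\oplus J$. Its top eigenspace is spanned by $(\xi,0)$ and $(0,\xi)$. The $t$-derivative of the matrix at $0$, compressed to this space, is
$$\frac1{\|\xi\|^2}\begin{pmatrix}0&K\xi_{N-1}\\K\xi_{N-1}&c\end{pmatrix},$$
where $c$ does not depend on $K$.

This $2\times2$ matrix has simple eigenvalues. Its top eigenvector is $(1,\zeta_K)$, with $\zeta_K\to1$ as $K\to\infty$. By first-order perturbation theory for symmetric matrices, the top eigenvector of the long block, normalized to have first entry $1$, tends to $(\xi,\zeta_K\xi)$ as $t\downarrow0$.

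Choose first $K$ large and then $t$ small. The long block is then good, satisfies (16), and has middle entry $K^2t^2<1/N$.

The nested blocks define an infinite positive sequence $(\lambda_n)$ and a Jacobi matrix of norm at most $2$. Let $\mu$ be its spectral measure, which is even. Each linearization coefficient of $\mu$ agrees with that of all sufficiently long blocks, so $\mu$ has (P).

The eigenvalues $x_*$ increase to $x_\infty=\max\operatorname{supp}\mu$. Since $\xi_n=p_n(x_*)$, (16) gives $p_n(x_\infty)^2\le1+\varepsilon$ for every $n$. After rescaling so that $x_\infty=1$, this says that $h(n)\le1+\varepsilon$.

### 6.3 The measure

The polynomial $P_n^2$ is a convex combination of the $P_k$ in which $P_0$ has coefficient $1/h(n)$. By (1), on $\operatorname{supp}\mu$ we therefore have
$$|p_n^2-1|=|h(n)P_n^2-1|\le h(n)-1\le\varepsilon.$$

Thus $\sum_np_n(x)^2=\infty$ on the support, so $\mu$ has no atoms. Also, no $p_n$ vanishes on the support. Every interval contained in the support would contain zeros of $p_n$ for large $n$, so the support contains no interval. Being compact and perfect, it is a Cantor set.

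Finally, $\liminf\lambda_n=0$. By Dombrowski's theorem [4], a bounded Jacobi matrix whose off-diagonal entries have a subsequence tending to zero has no absolutely continuous spectrum. Hence $\mu$ is purely singular continuous. ∎
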